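\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}

\title{Straightening algebraic lines in $\SL_n(\CC)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	By a theorem of Stampfli, the algebraic embeddings of $\CC$ into
	$\SL_n(\CC)$ are all algebraically equivalent for $n \geq 3$, and all
	holomorphically equivalent for $n = 2$. We give a short proof of both
	statements from textbook facts. For $n = 2$ it applies to every
	holomorphic embedding that has one non-constant polynomial entry.
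\end{abstract}

\maketitle

\section{Introduction}

Two embeddings $f, g$ into a variety $Z$ are called algebraically
(holomorphically) \emph{equivalent} if $g = \varphi \circ f$ for an algebraic
(holomorphic) automorphism $\varphi$ of $Z$. The classical case is
$Z = \CC^n$. Here the algebraic embeddings of a smooth affine variety of
dimension $d$ are all algebraically equivalent once $n \geq 2d+2$, by
Nori, Srinivas \cite{Sr} and Kaliman \cite{Ka91}. They are all
holomorphically equivalent once $n \geq 2d+1$, by Kaliman \cite{Ka92, Ka15}
and by Feller and Stampfli \cite{FeSt}. This note gives a simpler proof of
the following counterpart for $\SL_n = \SL_n(\CC)$, which is due to
Stampfli \cite{St}.

\begin{maintheorem*}[see Theorems~\ref{thm.SLn} and~\ref{thm.SL2}]
	All algebraic embeddings $\CC \to \SL_n$ are algebraically equivalent
	if $n \geq 3$, and holomorphically equivalent if $n = 2$.
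\end{maintheorem*}

The case $n \geq 3$ has since been reproved, as a part of more general
theories, by Feller and van Santen \cite{FeSa} and by Kaliman \cite{Ka20};
see also Kaliman and Udumyan \cite{KaUd}. These results exclude $\SL_2$,
for which we know of no earlier proof besides the original one.

In both cases the goal is to turn the upper right entry of the embedding into
the parameter $t$. An explicit formula then finishes the proof
(Lemma~\ref{lem.corner}); it merges the closing steps of
\cite[Sections~4 and~5]{St}. For $n \geq 3$ we reach this goal as Stampfli does,
by a generic projection and B\'ezout's identity. However, a single column
operation replaces the theorems on transitivity and jet interpolation for
flexible varieties \cite{AFKKZ}, and no automorphisms of $\CC^n$ have to be
lifted to $\SL_n$.

The main simplification concerns $n = 2$. Like \cite{St}, we rely on an idea of
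Kaliman \cite{Ka92} (see also \cite[Section~2]{FeSt}): if a plane projection of
a curve has only double points, then the remaining coordinate can be changed
into $t$ by a map that is affine on each fiber. In $\SL_2$ the difficulty comes
from the surface on which the upper left entry vanishes, because there the first
column determines the upper right entry. In \cite{St} the curve is adjusted
where it meets this surface, and is then brought into a position that satisfies
five conditions at once. This takes a preparatory lemma based on \cite{AFKKZ}
and a Baire argument in the space of entire functions on $\CC^2$.

We instead \emph{move the curve off this surface}
(Proposition~\ref{prop.nozeros}). The model for this step is the known fact that
the ring of entire functions on $\CC$ has Bass stable rank one, see
e.g.~\cite{HuKu}. Afterwards a perturbation with two parameters removes all
triple points, and one overshear produces the entry $t$. It does not matter
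where the double points lie, nor whether they are transversal.

\section{\texorpdfstring{Automorphisms of $\SL_n$}{Automorphisms of SLn}}

An \emph{embedding} is a proper injective holomorphic immersion, and it is
\emph{algebraic} if its components are polynomials. Recall that an injective
immersive polynomial map $\CC \to \CC^N$ is a closed immersion of varieties, so
its components generate the algebra $\CC[t]$. We write $f_{ij}$ for the entries of
a map $f \colon \CC \to \SL_n$, and $e_1, \ldots, e_n$ for the standard basis
of $\CC^n$. For $i \neq j$ we put $E_{ij}(a) = I + a\, e_i e_j^T$.

The following automorphisms of $\SL_n$ will be used without comment. One may
apply $X \mapsto PXQ$, where $\det P \det Q = 1$. One may also add to a column a
linear combination of the other columns, with coefficients that are polynomial
(or entire) functions of those other columns; subtracting the same combination
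gives the inverse. The same goes for rows.

For $n = 2$ we need two more kinds. The second is an overshear in the sense of
Varolin \cite{Va}; compare the formulas for Danielewski surfaces in \cite{KuLi}.

\begin{lemma}
	\label{lem.autos}
	Write $X = \left(\begin{smallmatrix} x & y \\ z & w \end{smallmatrix}\right)$.
	For entire functions $c = c(y)$, $k = k(x,z)$ and $m = m(x,z)$, the maps
	\[
		\Delta_c(X) =
		\begin{pmatrix} e^{c} x & y \\ z & e^{-c} w \end{pmatrix} ,
		\qquad
		\Omega_{k,m}(X) = X \cdot E_{12}\Bigl( \frac{e^{xk}-1}{x}\, y + m \Bigr)
	\]
	are holomorphic automorphisms of $\SL_2$. The map $\Omega_{k,m}$ keeps
	$x$ and $z$ and replaces $y$ by $e^{xk} y + xm$.
\end{lemma}

\begin{proof}
	The inverse of $\Delta_c$ is $\Delta_{-c}$. The function $(e^{xk}-1)/x$
	is entire, and the last assertion follows by multiplying out. Hence both
	composites of $\Omega_{k,m}$ and $\Omega_{-k,\,-e^{-xk}m}$ keep
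	$x$, $y$ and $z$. So they are the identity where $x \neq 0$, and
	therefore everywhere.
\end{proof}

\begin{lemma}
	\label{lem.corner}
	Let $n \geq 2$. An algebraic (holomorphic) embedding
	$f \colon \CC \to \SL_n$ with $f_{1n}(t) = t$ is algebraically
	(holomorphically) equivalent to $t \mapsto E_{1n}(t)$.
\end{lemma}

\begin{proof}
	Note that $LXR$ and $X$ have the same upper right entry whenever
	$e_1^T L = e_1^T$ and $R e_n = e_n$.

	The first row of $f(0)$ is non-zero and ends with $0$, so it is also the first
	row of some $P \in \GL_n$ with $P e_n = e_n$. Replacing $f$ by
	$P f(0)^{-1} f P^{-1}$, we keep $f_{1n} = t$ and achieve $f(0) = I$.
	Now the first row of $f$ has the form
	$(1 + t a_1, t a_2, \ldots, t a_{n-1}, t)$ with polynomial (entire)
	functions $a_j(t)$. Put
	\[
		R(t) = \prod_{j < n} E_{nj}(-a_j(t)) \, , \qquad
		L(t) = E_{1n}(t) \bigl( f(t) R(t) \bigr)^{-1} .
	\]
	Clearly $R e_n = e_n$. Moreover $e_1^T L = e_1^T$, since $f(t)R(t)$
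	and $E_{1n}(t)$ have the same first row. Thus the map
	$X \mapsto L(X_{1n})\, X\, R(X_{1n})$ keeps the entry $X_{1n}$, and so it has
	the inverse $X \mapsto L(X_{1n})^{-1} X R(X_{1n})^{-1}$.
	It sends $f(t)$ to $E_{1n}(t)$.
\end{proof}

\section{Two generic projection results}

The first result is a variant of the projection lemma in \cite[Section~3]{St}.

\begin{lemma}
	\label{lem.hyperplane}
	Let $n \geq 3$ and let $f \colon \CC \to \SL_n$ be an algebraic embedding
	with $\rank(f(1) - f(0)) \geq 2$. Then there is a linear hyperplane
	$H \subset \CC^n$ such that $t \mapsto f(t)|_H$ is an algebraic embedding
	into $\Hom(H, \CC^n)$ and $e_1^T f(t)|_H \neq 0$ for all $t$.
\end{lemma}

\begin{proof}
	The polynomial matrix $D(s,t) = (f(s) - f(t))/(s-t)$ satisfies
	$D(t,t) = f'(t)$. It vanishes nowhere, because $f$ is injective and immersive.
	The algebraic set $Z \subset \CC^2$ on which $D$ has rank one misses
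	$(1,0)$, so $\dim Z \leq 1$. Hence the hyperplanes
	\[
		\ker D(s,t) \quad ((s,t) \in Z) \qquad \text{and} \qquad
		\ker \bigl( e_1^T f(t) \bigr) \quad (t \in \CC)
	\]
	form a subset of dimension at most one in the space $\PP^{n-1}$ of all
	hyperplanes. As $n \geq 3$, we can take $H$ outside this subset. Then neither
	$e_1^T f(t)|_H$ nor $D(s,t)|_H$ ever vanishes, and the latter means that
	$t \mapsto f(t)|_H$ is injective and immersive.
\end{proof}

The second result takes its place for $n = 2$, where double points have to be
allowed.

\begin{lemma}
	\label{lem.double}
	Let $(x,y,z) \colon \CC \to \CC^\ast \times \CC^2$ be an injective
	holomorphic immersion, where $z$ is a non-constant polynomial. For all
	$(a,b) \in \CC^2$ outside a set of measure zero,
	\[
		\gamma = \bigl( e^{ay + by^2} x ,\, z \bigr) \colon \CC \longrightarrow \CC^2
	\]
	is an immersion, $\gamma^{-1}(\gamma(0)) = \{ 0 \}$, and no fiber of $\gamma$
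	has more than two points.
\end{lemma}

\begin{proof}
	Write $x = e^h$ with $h$ entire. If $\gamma'(t) = 0$, then $t$ is a root
	of $z'$ and $h'(t) + (a + 2b\, y(t))\, y'(t) = 0$. Here $y'(t) \neq 0$, since
	otherwise $x'$, $y'$ and $z'$ would all vanish at $t$. So $\gamma$ is an
	immersion for $(a,b)$ outside finitely many lines.

	Suppose that $\gamma(r) = \gamma(s)$ with $r \neq s$. Then $z(r) = z(s)$, and
	the injectivity of $(x,y,z)$ forces $y(r) \neq y(s)$. Comparing exponents,
	we find an integer $\nu$ with
	\begin{equation}
		\label{eq.pair}
		\tag{$\ast$}
		a + b \bigl( y(r) + y(s) \bigr)
		= \frac{h(s) - h(r) + 2 \pi i \nu}{y(r) - y(s)} \, .
	\end{equation}
	Only finitely many $s$ satisfy $z(s) = z(0)$. So
	$\gamma^{-1}(\gamma(0)) = \{ 0 \}$ for $(a,b)$ outside countably many lines.

	Finally, suppose that $r, s, t$ are distinct points of one fiber of $\gamma$.
	Then $(r,s,t)$ lies on the algebraic curve
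	$\{ z(r) = z(s) = z(t) \} \subset \CC^3$, in the open part $C$ where
	$y(r), y(s), y(t)$ are distinct. The equations \eqref{eq.pair} for $(r,s)$
	and for $(r,t)$ form a linear system in $(a,b)$ with determinant
	$y(t) - y(s) \neq 0$. For each choice of the two integers, its solution
	is a holomorphic map $C \to \CC^2$. Thus $(a,b)$ lies in one of countably many
	holomorphic images of a curve, and these have measure zero.
\end{proof}

\section{\texorpdfstring{Lines in $\SL_n$ for $n \geq 3$}{Lines in SLn for n >= 3}}

\begin{theorem}
	\label{thm.SLn}
	If $n \geq 3$, then every algebraic embedding $f \colon \CC \to \SL_n$ is
	algebraically equivalent to $t \mapsto E_{1n}(t)$.
\end{theorem}

\begin{proof}
	We may assume $f(0) = I$. Suppose that $f(1) - I$ has rank one. Since
	$\det f(1) = 1$, the matrix $f(1)$ is then a transvection, and a conjugation
	in $\GL_n$ makes it $E_{12}(1)$. The column operation
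	$X \mapsto X \cdot E_{21}(X_{12})$ fixes $I$ and sends $E_{12}(1)$ to
	$\left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right) \oplus I_{n-2}$.
	So we may assume in any case that $\rank(f(1) - f(0)) \geq 2$.

	Take $H$ from Lemma~\ref{lem.hyperplane}, and multiply $f$ on the right by a
	matrix in $\SL_n$ whose first $n-1$ columns span $H$. Now the first $n-1$
	columns of $f(t)$ form an algebraic embedding $A(t)$, and
	$f_{11}, \ldots, f_{1,n-1}$ have no common zero. By B\'ezout's identity,
	\[
		t = f_{1n} + \sum_{j < n} q_j f_{1j} \qquad \text{with } q_j \in \CC[t] \, .
	\]
	As $A$ is an embedding, $q_j(t) = p_j(A(t))$ for polynomials $p_j$ in the
	first $n-1$ columns. For each $j < n$, add $p_j$ times the $j$-th column to the
	last one. The upper right entry of $f$ becomes $t$, and
	Lemma~\ref{lem.corner} applies.
\end{proof}

\section{\texorpdfstring{Lines in $\SL_2$}{Lines in SL2}}

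\begin{theorem}
	\label{thm.SL2}
	Let $f \colon \CC \to \SL_2$ be a holomorphic embedding such that some entry
	of $f$ is a non-constant polynomial, for instance an algebraic embedding.
	Then $f$ is holomorphically equivalent to $t \mapsto E_{12}(t)$.
\end{theorem}

We use three standard facts on coherent analytic sheaves \cite{GrRe1, GrRe2}.
The direct image of a coherent sheaf under a finite holomorphic map is coherent.
The support of a coherent sheaf is an analytic set, and the stalk at an isolated
point $p$ of the support is annihilated by a power of the maximal ideal
$\mathfrak{m}_p$ (R\"uckert's Nullstellensatz). A surjection of coherent sheaves on
$\CC^d$ is surjective on global sections (Cartan's Theorem~B). A special case of
the last fact is \emph{interpolation}: an entire function can be prescribed, up to
a finite order that may depend on the point, at all points of a closed discrete
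subset of $\CC^d$.

Let $\gamma \colon \CC \to \CC^2$ be holomorphic. We call $p \in \gamma(\CC)$
a \emph{simple point} of $\gamma$ if $\gamma^{-1}(p)$ is a single point $t$ and
$\gamma'(t) \neq 0$. The next lemma is the familiar existence of a conductor for
a plane curve.

\begin{lemma}
	\label{lem.extension}
	Let $\gamma \colon \CC \to \CC^2$ be a proper holomorphic map that has a
	simple point, and let $S$ be the set of non-simple points of $\gamma(\CC)$.
	Then $S$ and $\gamma^{-1}(S)$ are closed and discrete, and there are integers
	$N_p \geq 1$, $p \in S$, with the following property.

	Let $u$ be an entire function on $\CC$. Suppose that for each $p \in S$
	there is a holomorphic germ $m_p$ at $p$ such that $u - m_p \circ \gamma$ vanishes
	to order at least $N_p$ at the points of $\gamma^{-1}(p)$. Then
	$u = m \circ \gamma$ for an entire function $m$ on $\CC^2$.
\end{lemma}

\begin{proof}
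	The map $\gamma$ is finite, so the image $\mathcal{A}$ and the cokernel
	$\mathcal{Q}$ of the pull-back map $\OO_{\CC^2} \to \gamma_\ast \OO_{\CC}$
	are coherent. On stalks this map is
	\[
		\OO_{\CC^2, p} \longrightarrow B_p = \prod_{\gamma(t) = p} \OO_{\CC, t} \, ,
	\]
	so the support of $\mathcal{Q}$ is $S$. Hence $\gamma^{-1}(S)$ is an analytic
	subset of $\CC$. It is not all of $\CC$, so it is closed and discrete, and by
	properness so is $S$. For $p \in S$, the Nullstellensatz gives
	$\mathfrak{m}_p^l B_p \subseteq \mathcal{A}_p$ for some $l$. The ideal
	$\mathfrak{m}_p^l B_p$ is non-zero in each factor of $B_p$, so it contains all
	elements that vanish to some order $N_p$ at the points of $\gamma^{-1}(p)$.
	A function $u$ as in the statement is therefore a global section of
	$\mathcal{A}$, and Theorem~B yields $m$.
\end{proof}

From now on we write
\[
	f(t) = \begin{pmatrix} x(t) & y(t) \\ z(t) & w(t) \end{pmatrix} ,
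\]
and we keep this notation after composing $f$ with an automorphism.
The following proposition is the key step.

\begin{prop}
	\label{prop.nozeros}
	Let $f \colon \CC \to \SL_2$ be a holomorphic embedding such that $z(t)$ is a
	non-constant polynomial. Then there is a holomorphic automorphism of $\SL_2$
	that keeps $z$ and after which $x(t)$ has no zeros.
\end{prop}

\begin{proof}
	Choose $t_0$ with $z(t_0) z'(t_0) \neq 0$. A matrix in $\SL_2$ with
	$z \neq 0$ is determined by $x$, $z$ and $w$. So the pair $(x,w)$ separates
	$t_0$ from each of the finitely many $s \neq t_0$ with $z(s) = z(t_0)$.
	The function $w + axz$ does the same for all but finitely many $a \in \CC$.
	Fix such an $a$ and add $ax$ times the first column to the second. Now the
	second row $\gamma = (z,w)$ has the simple point $\gamma(t_0)$. The map $\gamma$
	is proper because $z$ is. Take $S$ and $N_p$ from Lemma~\ref{lem.extension},
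	and put $N_p = 0$ for $p \notin S$.

	The set $\Sigma = \gamma^{-1}(S) \cup z^{-1}(0)$ is closed and discrete,
	hence countable. Since $x$ and $z$ have no common zero, there is a constant $c$
	such that $x + cz$ has no zero in $\Sigma$. By interpolating local logarithms of
	$x + cz$, we find an entire function $h$ such that $e^h - x - cz$ vanishes to order
	at least $N_{\gamma(t)} + \deg z$ at every $t \in \Sigma$. Then
	\[
		u = (e^h - x)/z
	\]
	is entire, and $u - c$ vanishes to order at least $N_p$ on $\gamma^{-1}(p)$
	for all $p \in S$. By Lemma~\ref{lem.extension}, $u = m(z,w)$ with $m$ entire.
	Adding $m(z,w)$ times the second row to the first turns $x$ into
	$x + uz = e^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.SL2}]
	Multiplying by
	$\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ on one
	or both sides if necessary, we may assume that $z$ is a non-constant polynomial.
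	By Proposition~\ref{prop.nozeros} we may also assume that $x$ has no zeros.
	The entries $x, y, z$ identify $\{ x \neq 0 \} \subset \SL_2$ with
	$\CC^\ast \times \CC^2$, so Lemma~\ref{lem.double} applies. After a suitable
	automorphism $\Delta_{ay + by^2}$, the first column $\gamma = (x,z)$ is therefore
	a proper immersion that has a simple point and no fiber with more than two points.
	The function $x$ still has no zeros. Take $S$ and $N_p$ from
	Lemma~\ref{lem.extension} for this $\gamma$.

	Each $p \in S$ has exactly two preimages $r \neq s$, and $y(r) \neq y(s)$
	because $f$ is injective. Since $\gamma$ is an immersion, there are holomorphic
	germs $T_r, Y_r$ at $p$ with $t = T_r(\gamma(t))$ and $y(t) = Y_r(\gamma(t))$ for
	$t$ near $r$. Choose $T_s, Y_s$ in the same way for $s$, and put
	\[
		\lambda_p = \frac{T_r - T_s}{Y_r - Y_s} \, , \qquad
		\mu_p = T_r - \lambda_p Y_r = T_s - \lambda_p Y_s \, .
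	\]
	These germs are holomorphic at $p$, we have $\lambda_p(p) \neq 0$, and
	\[
		t = \lambda_p(\gamma(t)) \, y(t) + \mu_p(\gamma(t))
		\qquad \text{near both $r$ and $s$.}
	\]
	The coordinate $x$ of $\CC^2$ does not vanish at $p$. By interpolating the germs
	$x^{-1} \log \lambda_p$, we find an entire function $k$ on $\CC^2$ with
	$e^{xk} - \lambda_p \in \mathfrak{m}_p^{N_p}$ for all $p \in S$. Then the
	entire function
	\[
		u(t) = \frac{t - e^{x(t)\, k(\gamma(t))} \, y(t)}{x(t)}
	\]
	differs from $(\mu_p / x) \circ \gamma$ by a germ that vanishes to order at least
	$N_p$ at both points of $\gamma^{-1}(p)$. By Lemma~\ref{lem.extension},
	$u = m \circ \gamma$ with $m$ entire. In other words, $t = e^{xk} y + xm$ along
	the curve. By Lemma~\ref{lem.autos}, the upper right entry of
	$\Omega_{k,m} \circ f$ is $t$, and Lemma~\ref{lem.corner} applies.
\end{proof}

\end{document}
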